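\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Subadditivity with singular fibers]{Subadditivity of the Kodaira Dimension for Fibrations in Singular Curves in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f:X\to Z$ be a separable fibration in curves between smooth projective varieties in characteristic $p>0$, and let $\kappa_1(F)$ be the Iitaka dimension of the dualizing sheaf of the geometric generic fiber. We prove $\kappa(X)\geq\kappa(Z)+\kappa_1(F)$ for all threefolds if $p\geq 23$, and for $p\geq 5$ if $\kappa(Z)\neq 0$. We show that this inequality fails for threefolds in characteristics $2$ and $3$. In arbitrary dimension we prove it when $K_Z$ is nef and big and $p>\dim X$. The base may be uniruled and the fibers may be rational.
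\end{abstract}

\section{Introduction}

Iitaka's conjecture $C_{n,m}$ predicts that $\kappa(X)\geq\kappa(Z)+\kappa(F)$ for a fibration $f:X\to Z$ of smooth complex projective varieties with geometric generic fiber $F$. Viehweg \cite{Vie} settled relative dimension one, and a proof of the general case is given in the recent preprint \cite{OAI}.

We work over an algebraically closed field $k$ of characteristic $p>0$. A \emph{fibration} is a projective surjection with $f_*\cO_X=\cO_Z$. It is \emph{separable} if $k(X)/k(Z)$ is separable. In that case $F$ is integral, but it may be singular. Following Chen and Zhang \cite{CZ}, we put $\kappa_1(F)=\kappa(F,\omega_F)$, where $\omega_F$ is the dualizing sheaf. This is also the Kodaira dimension of the generic fiber.

\begin{Question}
For which separable fibrations of smooth projective varieties do we have
\begin{equation}\label{strong}
\kappa(X)\geq\kappa(Z)+\kappa_1(F)\,?
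\end{equation}
\end{Question}

The main theorem of \cite{CZ} is the weaker inequality $\kappa(X)\geq\kappa(Z)+\kappa(\tilde F)$ in relative dimension one, where $\tilde F$ is the normalization of $F$. It gives nothing when $F$ is rational. Inequality \eqref{strong} is known in the following situations, among others:
\begin{itemize}
\item[(1)] $\dim X=2$ (\cite[Theorem 1.3]{CZ});
\item[(2)] $\dim X=3$, $p>5$ and $F$ is smooth (Ejiri and Zhang \cite{EZ});
\item[(3)] $\dim X=3$, $p>5$ and $Z$ has maximal Albanese dimension (Zhang \cite{Zh});
\item[(4)] $Z$ is of general type, $\omega_F$ is big and $F$ is not uniruled (Patakfalvi \cite{Pa}).
\end{itemize}
For versions with the numerical Kodaira dimension see \cite{Ej}. On the other hand, Cascini, Ejiri, Koll\'ar and Zhang \cite{CEKZ} constructed counterexamples among normal varieties, of dimension at most $2p-1$ for $p\geq3$ and of dimension four for $p=2$. Their bases are uniruled and their geometric fibers are singular.

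We show that \eqref{strong} survives for uniruled bases and singular rational fibers once $p$ is not too small. In the next three theorems, $f:X\to Z$ is a separable fibration of relative dimension one between smooth projective varieties over $k$.

\begin{Theorem}\label{T:three}
Let $\dim X=3$. Then \eqref{strong} holds if $p\geq 23$. If $\kappa(Z)\neq0$, it holds for all $p\geq5$.
\end{Theorem}

Together with (3) for bases of dimension one, this gives \eqref{strong} for every separable fibration of a smooth projective threefold when $p\geq23$.

\begin{Theorem}\label{T:gt}
Let $Z$ be of general type. Let $i\geq1$ be an integer such that either
\begin{itemize}
\item[(a)] $Z$ is birational to a projective variety $Z_0$ with canonical singularities on which $iK_{Z_0}$ is Cartier and nef, or
\item[(b)] $|iK_Z|$ defines a generically finite map.
\end{itemize}
If $p\geq i\dim Z+2$, then \eqref{strong} holds. In particular it holds if $K_Z$ is nef and big and $p>\dim X$.
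\end{Theorem}

These bounds on $p$ do not involve the arithmetic genus of $F$. The starting point for both theorems is the following reduction, valid for all $p$ and all $Z$.

\begin{Theorem}\label{T:red}
Inequality \eqref{strong} holds unless $F$ is a rational curve with one or two singular points.
\end{Theorem}

The bound $p\geq5$ in Theorem \ref{T:three} is optimal. By (1), the dimension in the next statement is the smallest possible.

\begin{Theorem}\label{T:ex}
For $p=2$ and $p=3$ there is a separable fibration from a smooth projective threefold $X$ onto a smooth projective surface $Z$ with $\kappa(Z)=1$, $\kappa_1(F)=0$ and $\kappa(X)\leq0$.
\end{Theorem}

We do not settle threefolds with $\kappa(Z)=0$ and $5\leq p\leq19$. In higher dimension, we do not know whether \eqref{strong} holds for all bases once $p$ exceeds a bound depending only on $\dim X$.

Here is the idea of the proof. Stable reduction, as used in \cite{Vie,CZ}, applies to $\tilde F$ with its singular points marked, except in the case excluded in Theorem \ref{T:red}. In that case $K_{X/Z}$ can be negative, and we bound its negativity. Consider the Frobenius base change at which the genus of the generic fiber drops to zero. As in Tate's work \cite{Ta}, derivations of the base then lift to rational vector fields on $\PP^1$. Their polar parts produce a function $t$ on the base for which, roughly,
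\[
K_{X/Z}+\epsilon f^*(dt)\ \text{ is effective, with } 0<\epsilon\leq\tfrac1{2p}
\]
(Proposition \ref{P:key}). It remains to compare the divisor $(dt)$ with $K_Z$. For this we apply bend and break to the cover $t^{1/p}$, a method going back to Ekedahl, Shepherd-Barron and Koll\'ar \cite{Ek,SB,Ko}. K3 surfaces need a separate argument, which is where $p\geq23$ is used.

\section{Preliminaries and Notations}

\textbf{Notations and assumptions:}
\begin{itemize}
\item For Weil $\Q$-divisors on a normal variety, $D_1\succeq D_2$ means that $D_1-D_2$ is $\Q$-linearly equivalent to an effective divisor. The letter $\delta$ denotes a positive rational number.
\item $K=k(Z)$, $L=k(X)$, and $C$ is the generic fiber, a regular curve over $K$.
\item $g$ is the genus of $\tilde F$. Since $C$ is regular, $\tilde F\to F$ is bijective. We call the singular points of $F$ \emph{cusps} and denote their number by $s$.
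\item For a nonzero rational $1$-form $\beta$ and a divisorial valuation $v$, $v(\beta)$ is the least value of a coefficient of $\beta$ in a basis of $\Omega_{\cO_v/k}$. These numbers define a Weil divisor $(\beta)$ on every normal model.
\end{itemize}

Fix a normal projective birational model $Y\to Z$ such that every vertical prime divisor of $X$ lies over a prime divisor of $Y$. It exists because only finitely many prime divisors of $X$ have image of codimension at least two in $Z$. Every higher model has the same property. If $\dim Z=2$ we take $Y$ smooth. The pull-back $f^*D$ is defined for each Weil divisor $D$ on $Y$, and it respects effectivity and linear equivalence. Put $K_{X/Y}=K_X-f^*K_Y$.

\subsection{Relative forms and base change}
Let $K'/K$ be finite, let $L'=L\otimes_KK'$, and let $\pi:X'\to X$ be the normalization of $X$ in $L'$. A \emph{$j$-form} is a nonzero element $\vartheta\in\Omega_{L'/K'}^{\otimes j}$. A divisorial valuation $w$ of $L'$ is \emph{vertical} if it is nontrivial on $K'$.

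For such a $w$ and a field $K\subseteq K''\subseteq K'$, let $A''\subset K''$ and $B''\subset LK''$ be the valuation rings of $w$. Both are local rings of smooth $k$-varieties at divisors. The module $\omega_{B''/A''}=\omega_{B''}\otimes\omega_{A''}^{-1}$ is a lattice in $\Omega_{LK''/K''}$. If $\eta$ generates it, we set
\[
\ord_w^{K''}(\vartheta)=w(\vartheta/\eta^j).
\]
For $K''=K'$ we write $A'$, $B'$ and $\ord_w$. The next lemma is a local form of \cite[Theorem 2.4]{CZ}.

\begin{Lemma}\label{L:cond}
Let $\mathfrak c$ be the conductor of $B=B''\otimes_{A''}A'$ in its normalization. Then
\[
\ord_w^{K''}(\vartheta)=\ord_w(\vartheta)+j\,w(\mathfrak c).
\]
In particular, $\ord_w^{K''}(\vartheta)$ does not increase when $K''$ grows.
\end{Lemma}

\begin{proof}
The ring $B$ is flat over $B''$, so it is a subring of $L'$. It is Gorenstein, and $\omega_{B/A'}=\omega_{B''/A''}\otimes B$ by flat base change. By duality, the relative dualizing module of its normalization is $\mathfrak c\,\omega_{B/A'}$. Finally, $B'$ is a localization of that normalization.
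\end{proof}

Call a $j$-form \emph{admissible} if its poles on $\tilde F$ lie at cusps and have order at most $2j$. The conductor of $\tilde F\to F$ has multiplicity at least $2$ at each cusp. Hence an admissible form, viewed as a rational section of $\pi^*(jK_{X/Y})$, has no horizontal pole. Its order along a vertical divisor $w$ of $X'$ is $\ord_w^K(\vartheta)$. We can test the relation $\succeq$ and compute Iitaka dimensions after pulling back by $\pi$.

\subsection{Valuations on curves over a discrete valuation ring}
Let $w$ be vertical with value group $\mathbb Z$. Let $v$ be the normalized valuation of $A'$, and $\varpi$ a uniformizer of $A'$. Suppose that $w$ has center $\xi$ on a model $\mathcal X$ of $L'$ which is smooth over $A'$ at $\xi$. The number $\ord_w$ of a local generator of $\omega_{\mathcal X/A'}$ is the discrepancy $a(w)\geq0$. It is zero if $\xi$ is not a closed point. If $\xi$ is closed, then
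\begin{equation}\label{mult}
w(\Phi)\leq\mult_\xi(\Phi)\cdot a(w),\qquad a(w)\geq w(z_1)+w(z_2)-1
\end{equation}
for every nonzero $\Phi\in\cO_{\mathcal X,\xi}$ and every regular system of parameters $z_1,z_2$.

Indeed, let $\mathfrak m_l$ be the successive centers of $w$ under point blow-ups, and $m_l\leq\mult_\xi\Phi$ the multiplicities of the strict transforms of $\Phi$. Then $a(w)=\sum w(\mathfrak m_l)$ and $w(\Phi)=\sum m_lw(\mathfrak m_l)$. The second inequality says that a normal crossing pair is log canonical.

\begin{Lemma}\label{L:poly}
Suppose $L'=K'(x)$. There is a coordinate $y=(x-a)/b$, with $a,b\in K'$ and $w(y)\geq0$, such that
\[
w(\Phi(y))\leq(m-1)\ord_w(dy)
\]
for every monic polynomial $\Phi$ over $K'$ of degree $m\geq2$.
\end{Lemma}

\begin{proof}
Among the coordinates of this form with $w(y)\geq0$, choose one minimizing $a(w)=\ord_w(dy)$. Let $\xi$ be the center of $w$ on $\operatorname{Spec}A'[y]$. Clearing denominators does not decrease $w(\Phi)$, so we may assume instead that $\Phi\in A'[y]$ is primitive of degree $m$.

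If $\xi$ is not closed, then $w(\Phi)=0$. If $\xi$ is closed and $\mult_\xi\Phi\leq m-1$, we use \eqref{mult}. Otherwise $\xi$ is a rational point of the special fiber, say $\xi=(\varpi,y)$, and
\[
\Phi=\sum_lc_l\varpi^{m-l}y^l,\qquad c_l\in A',\quad c_m\text{ a unit}.
\]
Minimality gives $w(y)<w(\varpi)$, since otherwise $y/\varpi$ would be a better coordinate. So $w(\Phi)=m\,w(y)$, and $a(w)\geq2w(y)$ by \eqref{mult}. As $m/2\leq m-1$, we are done.
\end{proof}

\subsection{Inseparable covers and rational curves}
Let $V$ be a normal projective variety and $t\in k(V)\setminus k(V)^p$. Let $\phi:W\to V$ be the normalization in $k(V)(t^{1/p})$. In codimension one, $\Omega_{W/V}$ is invertible, its $p$-th power is $\phi^*\cO_V((dt))$, and $\omega_W\cong\phi^*\omega_V\otimes\Omega_{W/V}^{1-p}$; see \cite{RS,Ek}. Thus
\begin{equation}\label{cover}
pK_W\sim\phi^*\big(pK_V-(p-1)(dt)\big).
\end{equation}
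As $W$ is singular, we need the following variant of the theorem of Miyaoka and Mori \cite{MM}.

\begin{Lemma}\label{L:bb}
Let $W$ be a normal projective variety of dimension $d$ and $A$ an ample divisor. Let $M$ be a nef Cartier divisor which is positive on every rational curve meeting a dense open set $W^0$. Then $K_W+2dM+\delta A\succeq0$ for all $\delta>0$.
\end{Lemma}

\begin{proof}
We may assume that $W^0$ is smooth. Choose a normal projective modification $\mu:W'\to W$, isomorphic over the smooth locus, on which $\mathcal E=\mu^*\Omega_W/\text{torsion}$ is locally free and the $d$-th Fitting ideal of $\Omega_W$ becomes an invertible ideal $\cO(-J)$. Put $\Theta=\det\mathcal E+J$ and $H=2dM+\frac\delta2A$. Then $\mu_*\Theta\sim K_W$. It suffices to show that $\Theta+\mu^*H$ is pseudo-effective, for adding $\frac\delta2\mu^*A$ then gives a big divisor.

Suppose it is not. The pseudo-effective cone is dual to the cone of movable curves (\cite{BDPP}; see \cite[Theorem 2.22]{FL} for arbitrary characteristic). So there is a map from a smooth projective curve $T$ to $W'$, whose image in $W$ meets $W^0$, with $-\Theta\cdot T>H\cdot T>0$.

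Let $\gamma$ be the induced map to $W$, precomposed with a Frobenius morphism of large degree $q$. Counting the length of the torsion, $\gamma^*\Omega_W$ has degree $q\,\Theta\cdot T$. By \cite[Theorem I.2.16]{Ko}, the dimension of the scheme of morphisms at $\gamma$ is at least
\[
\dim\operatorname{Hom}(\gamma^*\Omega_W,\cO)-\dim\operatorname{Ext}^1(\gamma^*\Omega_W,\cO)=-q\,\Theta\cdot T+d(1-g(T)).
\]
Hence $\gamma$ deforms while fixing $b=\lfloor-q\,\Theta\cdot T/d\rfloor-g(T)$ points which map to $W^0$. Bend and break \cite[Proposition 3.5]{De} gives a rational curve $R$ through the image of one of them with $H\cdot R\leq2q(H\cdot T)/b$. For large $q$ this is less than $2d$. But $M\cdot R\geq1$, so $H\cdot R\geq2d$, a contradiction.
\end{proof}

\begin{Corollary}\label{C:dt}
Let $d=\dim Y$ and let $A$ be ample on $Y$. Let $M\preceq iK_Y$ be a nef Cartier divisor, positive on every rational curve meeting some dense open set. If $p\geq id+2$, there is a rational number $0<c<2p$ such that $cK_Y-(dt)+\delta A\succeq0$ for all $t\in K\setminus K^p$ and all $\delta>0$.
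\end{Corollary}

\begin{proof}
Apply Lemma \ref{L:bb} to $\phi^*M$ and $\phi^*A$, use \eqref{cover}, and push forward. This gives the assertion with $c=p(1+2id)/(p-1)$, which is less than $2p$.
\end{proof}

\subsection{Known cases}
We use the following two theorems.

\begin{Theorem}[{\cite[Theorems 1.2 and 1.3]{CZ}}]\label{T:CZ}
For a separable fibration of relative dimension one between smooth projective varieties, $\kappa(X)\geq\kappa(Z)+\kappa(\tilde F)$. If $\dim X=2$, then \eqref{strong} holds.
\end{Theorem}

\begin{Theorem}[{\cite[Section 4]{Zh}}]\label{T:Zh}
If $p>5$, then \eqref{strong} holds for every fibration from a smooth projective threefold onto a smooth projective curve or surface of maximal Albanese dimension.
\end{Theorem}

\section{The relative canonical divisor}

\subsection{Proof of Theorem \ref{T:red}}
If $F$ is smooth or $g\geq2$, then $\kappa_1(F)=\kappa(\tilde F)$ and Theorem \ref{T:CZ} applies. Two cases remain.

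\emph{Case $g=0$, $s\geq3$.} Over a finite extension $K'$, choose a coordinate $x$ with cusps at $0,1,\infty$. Consider the admissible forms $dx/x$ and $dx/(x-1)$. For every vertical $w$, they are sections of $\omega(S)$ on $\PP^1_{A'}$, where $S$ is the sum of three disjoint sections. By \eqref{mult} they have $\ord_w\geq0$.

\emph{Case $g=1$, $s\geq1$.} Take a cusp as the origin $O$. Choose $K'$ over which this elliptic curve is defined and has semistable reduction at all discrete valuations. Let $m\in\{2,3\}$ be different from $p$. For a Weierstrass equation, let $\omega$, $\Delta$ and $\psi_m$ be the invariant differential, the discriminant and the division polynomial. The admissible forms
\[
\Delta\,\omega^{12}\quad\text{and}\quad\psi_m\,\omega^{m^2-1}
\]
do not depend on the equation. So for every vertical $w$ they are sections of powers of $\omega_{\mathcal X/A'}(O)$ on a semistable Weierstrass model $\mathcal X$. They have $\ord_w\geq0$. This follows from \eqref{mult} at smooth points, and at a node from the fact that singularities of type $A$ are canonical.

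In both cases, taking powers and using Lemma \ref{L:cond}, we get two sections $\vartheta_0,\vartheta_1$ of $\pi^*(jK_{X/Y})$ whose ratio is transcendental over $K$. For $\sigma\in H^0(Z,ljK_Z)$ and $0\leq a\leq l$, the products $\sigma\vartheta_0^a\vartheta_1^{l-a}$ are sections of $\pi^*(ljK_X)$. Hence $\kappa(X)\geq\kappa(Z)+1$. \qed

\subsection{Rational fibers with one or two cusps}
For the rest of this section, assume $p>2$, $g=0$ and $s\in\{1,2\}$. Let $K_1/K$ be the smallest separable extension over which each cusp is a purely inseparable point. Then $K_1=K$, unless there are two conjugate cusps, in which case $[K_1:K]=2$.

\begin{Lemma}\label{L:two}
Let $s=2$, and let $D$ be the branch divisor of $K_1/K$ on $Y$, possibly zero. Then $K_{X/Y}\succeq\delta f^*D$ for some $\delta>0$.
\end{Lemma}

\begin{proof}
Put the cusps at $x=0,\infty$ and let $\vartheta=(dx/x)^2$. This form does not depend on the choice of $x$. As above, it is admissible and $\ord^K_w(\vartheta)\geq0$ for every vertical $w$. We show that the inequality is strict if $w$ lies over a component of $D$.

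After a purely inseparable extension of $K$, the normalized generic fiber is a smooth conic on which the cusps form a separable point of degree two. Two coefficients of a diagonal equation of the conic have valuations of the same parity. So the conic splits after we adjoin the square root of a unit. Call the resulting field $K'$.

The ramification index of $K'/K$ is odd, so $K_1K'/K'$ is still ramified. In a suitable coordinate the cusps are therefore given by $y^2=\varpi$, with $\varpi$ a uniformizer, and
\[
\vartheta=4\varpi\,(dy)^2/(y^2-\varpi)^2.
\]
The divisor $y^2=\varpi$ on $\PP^1_{A'}$ is regular. So $\ord_w(\vartheta)\geq w(\varpi)>0$ by \eqref{mult}, and Lemma \ref{L:cond} finishes the proof.
\end{proof}

\begin{Proposition}\label{P:key}
Suppose $K_1=K$. There are $t\in K\setminus K^p$ and a rational number $0<\epsilon\leq\frac1{2p}$ such that
\[
K_{X/Y}+\epsilon f^*(dt)\succeq0.
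\]
Neither $t$ nor $\epsilon$ depends on $Y$.
\end{Proposition}

\begin{proof}
Let $C_e$ be the normalization of $C\otimes K^{1/p^e}$. It is not smooth for $e=0$ and is smooth for large $e$. Let $e$ be maximal with $C_e$ not smooth, and put
\[
K''=K^{1/p^e},\qquad q=p^{e+1},\qquad K'=K^{1/q}.
\]
The smooth conic $C_{e+1}$ has a point of odd degree, namely a cusp. So it is $\PP^1_{K'}$.

We shall find $t'\in K'\setminus K'^p$, a nonzero $K'$-multiple $\beta$ of $dt'$, and an admissible $j$-form $\vartheta$ with $j\geq2$, such that
\begin{equation}\label{goal}
\ord_w^{K''}(\vartheta)+w(\beta)\geq0\quad\text{for every vertical }w.
\end{equation}
Here $w(\beta)$ is the order of $\beta$ in $\Omega_{A'/k}$, measured by $w$.

This suffices. Put $t=t'^q$. The $q$-th power map identifies the normalization of $Y$ in $K'$ with $Y$, and the pull-back of the divisor $(dt)$ is $q(dt')$. So \eqref{goal} and Lemma \ref{L:cond} give $jK_{X/Y}+\frac1qf^*(dt)\succeq0$. We take $\epsilon=1/(jq)$.

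\emph{Case 1: some cusp is not $K'$-rational.} It is given by $y^r=\alpha$, where $r>1$ is a power of $p$ and $\alpha\in K'\setminus K'^p$. Put
\[
\beta=d\alpha,\qquad j=r,\qquad\vartheta=\frac{(dy)^r}{(y^r-\alpha)^2}.
\]
The form $\vartheta$ is admissible. The tensor $\beta\otimes\vartheta$ is unchanged by translating, scaling or inverting $y$. So for a given $w$ we may choose any coordinate.

Among the coordinates with $v(\alpha)\geq0$, take one minimizing $v(d\alpha)\geq0$. We claim that $y^r-\alpha$ has multiplicity at most $r/2$ at its closed point on $\PP^1_{A'}$. If the residue of $\alpha$ is not an $r$-th power, the multiplicity is at most $r/p$. Otherwise translate $y$ so that $v(\alpha)>0$, which does not change $d\alpha$. Then $v(\alpha)<r$, or else $y/\varpi$ would be a better coordinate. The coordinate $\varpi/y$ replaces $\alpha$ by $\varpi^r/\alpha$ and changes $v(d\alpha)$ by $r-2v(\alpha)$. So $v(\alpha)\leq r/2$, and the claim follows.

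Now \eqref{mult} gives $\ord_w(\vartheta)\geq0$. Since $w(\beta)\geq0$, Lemma \ref{L:cond} yields \eqref{goal}.

\emph{Case 2: every cusp is $K'$-rational.} Choose a coordinate $x$ so that $\infty$ lies over a non-smooth point $P$ of $C_e$, and so that the other cusp, if any, is $0$.

Every derivation $\partial$ of $K'$ kills $K''=K'^p$. It therefore extends to the derivation $\tilde\partial=1\otimes\partial$ of $L'=LK''\otimes_{K''}K'$. This derivation preserves the local rings over the smooth points of $C_e$. So $\tilde\partial x$ is a Laurent polynomial in $x$, and a polynomial if $s=1$.

We compute its leading term. The point $P$ is regular but not smooth, so its residue field is larger than $K''$. Choose $u\in\cO_{C_e,P}$ with $t'=u(\infty)\notin K''$, and expand $u$ in $z=1/x$. Then
\[
0=\tilde\partial u=u^\partial+\frac{du}{dz}\,\tilde\partial z,
\]
where $u^\partial$ is obtained by differentiating the coefficients. Since $u^\partial(\infty)=\partial t'$ is nonzero for some $\partial$, we have $du/dz\neq0$.

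Moreover $du/dz$ vanishes at $z=0$. Otherwise $u-t'$ would be a uniformizer at $\infty$ lying in $\cO_{C_e,P}\otimes K'$. By Nakayama's lemma this ring would equal $\cO_{\PP^1,\infty}$, and $P$ would be smooth.

Since $\tilde\partial x=-x^2\tilde\partial z$, there are integers $\mu\geq3$ and $\nu\geq0$, and a nonzero multiple $\beta$ of $dt'$, such that for all $\partial$
\[
x^\nu\tilde\partial x=\beta(\partial)\,x^{\mu+\nu}+(\text{a polynomial of lower degree}).
\]
We take $\nu=0$ if $s=1$. Put
\[
j=\mu+\nu-1\geq2,\qquad\vartheta=x^{-\nu}(dx)^j.
\]
This form is admissible.

Fix $w$. Choose a derivation $\partial$ of $A'$ with $w(\beta(\partial))=w(\beta)$, and a coordinate $y=(x-a)/b$ as in Lemma \ref{L:poly}. We have
\[
\tilde\partial y=b^{-1}(\tilde\partial x-\partial a-y\,\partial b)=x^{-\nu}\beta(\partial)\,b^j\,\Phi(y),
\]
with $\Phi$ monic of degree $j+1$. Lemma \ref{L:poly} gives
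\[
w(\tilde\partial y)\leq-\nu w(x)+w(\beta)+j\ord_w(b\,dy)=w(\beta)+\ord_w(\vartheta).
\]
On the other hand, $\tilde\partial$ preserves $B=B''\otimes_{A''}A'$, whose normalization is $B'$. For $h$ in the conductor $\mathfrak c$ we get $h\,\tilde\partial y=\tilde\partial(hy)-y\,\tilde\partial h\in B'$. Hence $w(\mathfrak c)\geq-w(\tilde\partial y)$. By Lemma \ref{L:cond},
\[
\ord_w^{K''}(\vartheta)\geq\ord_w(\vartheta)+w(\mathfrak c)\geq-w(\beta).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T:gt}}

By Theorem \ref{T:CZ} we may assume $\dim Z\geq2$, so $p\geq5$. By Theorem \ref{T:red} we may assume $g=0$ and $s\in\{1,2\}$. Tate's theorem \cite{Ta} says that $p-1$ divides $2(p_a(F)-g)$. Hence $p_a(F)\geq2$, and we must show that $K_X$ is big.

Take $Y$ high enough. In case (a) let $M$ be the pull-back of $iK_{Z_0}$. In case (b) let $M$ be the free moving part of the pull-back of $|iK_Z|$. Then $M$ is a nef and big Cartier divisor with $M\preceq iK_Y$. Being big, it is positive on all curves meeting some dense open set.

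Let $A$ be ample on $Y$. If $s=2$, Lemma \ref{L:two} gives $K_X\succeq f^*K_Y$. If $s=1$, Proposition \ref{P:key} gives
\begin{equation}\label{split}
K_X\succeq f^*\big((1-c\epsilon)K_Y+\epsilon(cK_Y-(dt))\big),
\end{equation}
where $c$ is taken from Corollary \ref{C:dt}, so that $c\epsilon<1$. As $K_Y$ is big, in both cases $K_X\succeq\delta f^*A$ for some $\delta>0$. Since $K_X$ is ample on $C$, the divisor $K_X+lf^*A$ is big for large $l$. Therefore $K_X$ is big. \qed

\section{Proof of Theorem \ref{T:three}}

Let $\dim Z=2$ and $p\geq5$. As in the previous section, we may assume $g=0$, $s\in\{1,2\}$ and $\kappa_1(F)=1$. We may also assume $\kappa(Z)\geq0$. Let $Z_0$ be the minimal model of $Z$ and $\mu:Y\to Z_0$ the induced morphism. We use the classification of surfaces \cite{BM} freely. The case $\kappa(Z)=2$ is Theorem \ref{T:gt} with $i=1$.

\subsection{The case $\kappa(Z)=1$}
Let $h:Y\to T$ be the Iitaka fibration. Since $p\geq5$, its general fiber $E$ is a smooth elliptic curve. We have $K_Y\succeq\delta E$ for small $\delta$. We first show that
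\begin{equation}\label{fiber}
K_X\succeq\delta f^*E\quad\text{for some }\delta>0.
\end{equation}
For $s=2$ this follows from Lemma \ref{L:two}.

Let $s=1$. Corollary \ref{C:dt} applies to $M=\mu^*K_{Z_0}$ and $i=1$, so $D=cK_Y-(dt)$ is pseudo-effective. By \eqref{split} it is enough to show that $D+\delta E\succeq0$ for all $\delta>0$. If $D\cdot E>0$, this divisor is big.

Suppose $D\cdot E=0$. On the generic fiber of $h$, the bundle $\Omega_Y$ is an extension of two trivial line bundles. Its subsheaf $\cO((dt))$ has degree zero there, so it is trivial. Hence $D\sim_\Q h^*D_T+D'$, where $D'$ is effective and vertical and its support contains no fiber. The components of $D'$ have negative definite intersection matrix. Adding a suitable combination of them to an ample divisor, we get a nef divisor $H$ with $H\cdot D'=0$ and $H\cdot E>0$. So $\deg D_T\geq0$, and $D+\delta E\succeq0$. This proves \eqref{fiber}.

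Let $G$ be the generic fiber of $X\to T$. It is a regular projective surface over $k(T)$, with $K_G\succeq0$ by \eqref{fiber}. It is fibered over a smooth curve of genus one, with generic fiber $C$. Exceptional curves of the first kind cannot dominate that curve. So the minimal model $G_0$ of $G$ is still fibered over it, with generic fiber $C$.

The canonical divisor of a regular projective surface over any field is semiample if it is nef \cite{Tan2}. Since $K_{G_0}$ has positive degree on $C$, we get $\kappa(G)\geq1$. By \eqref{fiber}, for large $l$,
\[
\kappa(X)=\kappa(X,K_X+lf^*E)=\kappa(G)+1\geq2.
\]

\subsection{One-forms on K3 surfaces}
From now on $p\geq23$. Let $S$ be a K3 surface and $R$ an effective $\Q$-divisor with $\kappa(S,R)=0$. By Riemann--Roch, the support of $R$ is a negative definite configuration of $(-2)$-curves. It has at most $21$ components, and it contracts to rational double points on a surface $\bar S$. The same is true of any negative definite configuration on $S$.

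By Artin's classification \cite{Ar2}, these points are quotients of smooth points by groups of order $l+1$ or $4(l-2)$, with $l\leq21$, or of order $24$, $48$ or $120$. As $p\geq23$:
\begin{itemize}
\item[$(*)$] these orders, and the discriminant of the lattice spanned by the contracted curves, are prime to $p$.
\end{itemize}

\begin{Lemma}\label{L:K3}
Let $t\in k(S)\setminus k(S)^p$, and let $N_0$ be the divisor $(dt)$ on $S$.
\begin{itemize}
\item[(i)] $-N_0\succeq0$.
\item[(ii)] Let $\mu:Y\to S$ be a sufficiently high smooth model, and $N$ the divisor $(dt)$ on $Y$. Then either $6K_Y-N$ is big, or $6K_Y-N\succeq-\mu^*N_0$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) By Zariski decomposition and Riemann--Roch, it suffices to show that $-N_0$ is pseudo-effective. Suppose it is not. The surface $W$ in \eqref{cover} is purely inseparable over $S$, hence $\Q$-factorial, and $K_W$ is not pseudo-effective. The minimal model program for $\Q$-factorial surfaces \cite{Tan1} gives a birational morphism from $W$ to a Mori fiber space $W_1$.

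If $W_1$ is fibered over a curve, the general fibers give infinitely many disjoint rational curves of self-intersection zero on $S$. Then $S$ is quasi-elliptic, which is impossible for $p\geq5$.

So $W_1$ has Picard number one. We conclude by a lattice argument of the kind used by Shimada \cite{Shm}. The surface $W$ is birationally ruled, so $S$ is uniruled and has Picard number $22$ \cite{Sho}. By \cite{Ar1}, the discriminant group of $\operatorname{NS}(S)$ is $(\mathbb Z/p)^{2\sigma}$ with $\sigma\geq1$. The curves contracted by $W\to W_1$ give a negative definite configuration of $21$ curves on $S$. By $(*)$ they span a unimodular sublattice of corank one in $\operatorname{NS}(S)\otimes\mathbb Z_p$. Hence the discriminant group is cyclic, a contradiction.

(ii) Let $\mathfrak a$ be the ideal of the zero scheme of $\cO_S(N_0)\to\Omega_S$. This scheme is a local complete intersection of length $24+N_0^2$. Take $Y$ so that $\mathfrak a\cO_Y=\cO_Y(-\sum m_lE_l)$, where the $E_l$ are the total transforms of the exceptional curves. Then
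\[
K_Y=\sum E_l,\qquad\sum m_l^2=24+N_0^2.
\]
Wedging a local generator of $\cO_S(N_0)$ with the differentials of local coordinates shows that $N\leq\mu^*N_0+\sum(m_l+1)E_l$. Thus
\[
6K_Y-N\geq D:=-\mu^*N_0-\sum_{m_l>5}(m_l-5)E_l.
\]
If all $m_l\leq5$, we are done. If some $m_l\geq6$, then $N_0^2>0$ and
\[
D^2\geq m_l^2-(m_l-5)^2-24>0.
\]
By (i), $D$ is positive on the pull-back of an ample divisor of $S$. So $D$ is big.
\end{proof}

\subsection{The case $\kappa(Z)=0$}
We must show $\kappa(X)\geq1$. A finite \'etale base change does not affect $\kappa(X)$, so we may assume that $Z_0$ is an abelian surface or a K3 surface. The abelian case is Theorem \ref{T:Zh}. Let $Z_0=S$ be a K3 surface, and write $f$ also for $X\to S$.

\emph{Step 1: a covering trick.} Suppose that $K_X\succeq\delta f^*R$ for an effective $\Q$-divisor $R$ on $S$. If $\kappa(S,R)\geq1$, we are done. Otherwise contract $R$ to obtain $\bar S$ as above.

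Let $S_1\to\bar S$ be a connected normal cyclic cover of degree prime to $p$, \'etale over the smooth locus. By $(*)$, the singularities of $S_1$ are quotients by subgroups of $\mathrm{SL}_2$ of order prime to $p$. Also $K_{S_1}\sim0$. So the minimal resolution $\tilde S_1$ is a K3 surface or an abelian surface.

Let $X_1\to\tilde S_1$ be a smooth projective model of the base change of $f$, which exists by \cite{CP}. Let $\pi:X'\to X$ be the normalization in $k(X_1)$. It is \'etale away from $f^*R$, so $K_{X'}\preceq l\pi^*K_X$ for large $l$. Pluricanonical forms on $X_1$ are regular along every divisor of $X'$. Hence
\[
\kappa(X)\geq\kappa(X_1).
\]

\emph{Step 2: the case $K_1=K$.} Since $6\epsilon\leq1$, Proposition \ref{P:key} gives $K_X\succeq\epsilon f^*(6K_Y-N)$. If $6K_Y-N$ is big, we are done. Otherwise Lemma \ref{L:K3} gives $K_X\succeq\epsilon f^*R$ for an effective $R\sim_\Q-N_0$. We may assume $\kappa(S,R)=0$.

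The intersection numbers of $R$ with its components are integers. By $(*)$, $mR$ is integral for some $m$ prime to $p$. As $\operatorname{Pic}S$ is torsion free, $\cO(N_0)$ has order dividing $m$ on $S\setminus R$. Let $S_1\to\bar S$ be the cyclic cover trivializing it. The inclusion $\cO(N_0)\subset\Omega_S$ gives a nonzero regular $1$-form on the smooth locus of $S_1$.

This form is regular on $\tilde S_1$. Indeed, at a singular point its pull-back to the smooth local cover is regular, hence regular at every divisorial valuation of that cover. And a $1$-form is regular at a divisorial valuation if it becomes regular after a tamely ramified extension.

A K3 surface has no nonzero $1$-form \cite{RS}, so $\tilde S_1$ is abelian. Step 1 and Theorem \ref{T:Zh} give $\kappa(X)\geq\kappa(X_1)\geq1$.

\emph{Step 3: the case $[K_1:K]=2$.} Let $D$ be as in Lemma \ref{L:two}, and put $R=\mu_*D$. We have $K_X\succeq f^*(K_Y+\delta D)$, and the effective divisor $K_Y$ contains every $\mu$-exceptional curve. So $K_X\succeq\delta'f^*R$ for some $\delta'>0$, and we may again assume $\kappa(S,R)=0$.

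By purity, the normalization $S_1$ of $\bar S$ in $K_1$ is \'etale over the smooth locus. The cusps of $X_1\to\tilde S_1$ are purely inseparable points. So $\kappa(X_1)\geq1$, by Step 2 or by Theorem \ref{T:Zh}. Step 1 gives $\kappa(X)\geq1$. \qed

\section{Proof of Theorem \ref{T:ex}}

Like the examples of \cite{CEKZ}, ours are towers of fibrations in cuspidal curves, in the spirit of Raynaud \cite{Ra}. The function defining the upper fibration is chosen on the surface, rather than on the base curve.

\emph{Step 1: the base.} Let $h\in k[z]$ have simple roots, with $\deg h=8$ if $p=2$ and $\deg h=5$ if $p=3$. Let $S\to\PP^1$ be the Weierstrass fibration
\[
v^2=u^3+z\,h(z)^p,
\]
with chart at infinity $z=1/z'$, $u=z^6u'$, $v=z^9v'$.

The derivative of $zh^p$ is $h^p$. So $S$ is smooth except over the roots of $h$ and possibly over $\infty$. Over a root $z_0$ we can absorb $z_0h^p$ into $v^2$ or $u^3$. The equation becomes $v^2=u^3+(z-z_0)^{p+1}\cdot(\text{unit})$, a singularity of type $D_4$ for $p=2$ and $E_6$ for $p=3$. Over $\infty$ the equation is $v'^2=u'^3+z'^{\,p-1}\cdot(\text{unit})$, which is smooth for $p=2$ and of type $A_2$ for $p=3$.

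Thus $S$ has only rational double points, and $K_S\sim E$, where $E$ is the fiber over $\infty$. The minimal resolution $Z$ has $\kappa(Z)=1$.

\emph{Step 2: the fibration.} Put
\[
\begin{array}{lll}
t=u/h^2,& dt=du/h^2=dz/u^2&\text{if }p=2,\\[2pt]
t=v/h^3,& dt=dv/h^3=dz/(2v)&\text{if }p=3.
\end{array}
\]
The two expressions show that $dt$ has no pole along any prime divisor of $S$ other than $E$. Along $E$ it vanishes to order $10$ if $p=2$, and to order $7$ if $p=3$. Hence $(dt)\geq6E$ on $S$.

Since $t\notin K^p$, the cubic $y^2=x^3+t$ over $K=k(Z)$ is regular and geometrically integral. Its dualizing sheaf is generated by the usual differential $\omega$. Let $f:X\to Z$ be a smooth projective model \cite{CP}. It is a separable fibration with $\kappa_1(F)=0$.

\emph{Step 3: the plurigenera.} Every $m$-canonical form on $X$ can be written as $\sigma\otimes\omega^m$, with $\sigma$ a rational $m$-canonical form on $S$.

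Let $D$ be a prime divisor of $S$ with uniformizer $\varpi$. Put $l=1$ if $D=E$ and $l=0$ otherwise. As $p$ divides $6$, the form $d(t/\varpi^{6l})$ is regular along $D$. Expanding in a $p$-basis of $\cO_{S,D}$, we get $t/\varpi^{6l}=a^p+t_0$ with $a\in K$ and $t_0\in\cO_{S,D}$.

Rescaling $x$ and $y$ and absorbing $a^p$ gives a model $y_0^2=x_0^3+t_0$ over $\cO_{S,D}$. Its differential is $\varpi^l\omega$, and its special fiber is generically smooth. Since $X$ is smooth and projective, $\sigma\otimes\omega^m$ is regular along this fiber. So $\sigma$ vanishes to order at least $ml$ along $D$. Therefore
\[
h^0(X,mK_X)\leq h^0(S,m(K_S-E))=1\quad\text{for all }m\geq1,
\]
and $\kappa(X)\leq0$. \qed

\end{document}
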